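\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheoremstyle{restated}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{restated}
\newtheorem*{mainthm}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{The Friedl--Tillmann polytope by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

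\begin{abstract}
We give a short proof of the theorem of Henneke--Kielak that the marked polytope of a nice two-generator one-relator presentation depends only on the group. The polytope is read off from a count of cells in large triangles. The count needs neither skew fields nor determinants, and it treats groups with and without torsion alike. We also recover the identification with the agrarian polytope and the formula for the splitting complexity, and extend the latter to groups with torsion.
\end{abstract}

\maketitle

\section{Introduction}

The fibrations of a $3$-manifold over the circle, and the complexity of the surfaces along which it can be cut, are recorded by a single polytope with marked vertices~\cite{Thu86}. Friedl--Tillmann~\cite{FT20} found a counterpart in combinatorial group theory. Let $\pi=\langle x,y\mid r\rangle$ be a \emph{nice} presentation of a group $G$, meaning that $r$ is non-empty and cyclically reduced and that $b_1(G)=2$. The word $r$ traces a closed path in the square grid. Removing a unit square, as a Minkowski summand, from the convex hull of this path leaves a polytope $\PP_\pi$. Marking suitable vertices gives a marked polytope $\MM_\pi$, which determines the Bieri--Neumann--Strebel invariant $\Sigma^1(G)$.

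Friedl--Tillmann conjectured that $\MM_\pi$ is independent of $\pi$, and proved this for residually \{torsion-free elementary amenable\} groups. Friedl--L\"uck~\cite{FL17} proved it for torsion-free groups satisfying the strong Atiyah conjecture, a hypothesis since verified for one-relator groups by Jaikin-Zapirain--L\'opez-\'Alvarez~\cite{JL20}. The general case is due to Henneke--Kielak~\cite[Theorem~5.12]{HK20}, and it is their theorem that we reprove.

\begin{mainthm}[\ref{invariance}]
Let $\pi$ be a nice presentation of a group $G$. Up to translation, $\MM_\pi\subset H_1(G;\RR)$ depends only on $G$. If $G$ is torsion-free, then $\PP_\pi$ equals the agrarian polytope $P^{D_r}(G)$ for every embedding of $\ZZ G$ into a skew field $D$.
\end{mainthm}

The earlier proofs all interpret $\PP_\pi$ as the Newton polytope of a torsion invariant over a skew field. The one in~\cite{HK20} obtains the skew field from the embedding theorem of Lewin--Lewin~\cite{LL78} and then applies the theory of agrarian invariants~\cite{HK21}. Groups with torsion are handled there by a second argument, based on Pride's classification of their presentations~\cite{Pri77}.

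We use a growth rate instead. A presentation filters a certain module, which depends only on $G$, by the cycles supported in larger and larger triangles. Counting cells shows that the dimensions grow linearly, at a rate given by the size of the triangle of the same shape circumscribed about $\PP_\pi$. A change of generators shifts the filtration by a bounded amount, and so preserves the rate. Finally, these sizes determine a polygon up to translation.

The invariance of $\PP_\pi$ thus rests on three classical facts: Weinbaum's subword theorem, the left-orderability of torsion-free one-relator groups, and the additivity of von Neumann dimension. Reidemeister torsion appears only in the last clause of the theorem, whose statement involves it.

The second result concerns the least rank $c(G,\phi)$ of a subgroup over which $G$ splits as an HNN extension with character $\phi$, and the least rank $c_f(G,\phi)$ of a free such subgroup. We write $\thk_\phi(P)=\max_P\phi-\min_P\phi$, and extend $\thk_\phi$ additively to formal differences of polytopes.

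\begin{mainthm}[\ref{thickness}]
Let $G$ be a two-generator one-relator group that is not free of rank two, and let $\phi\colon G\to\ZZ$ be an epimorphism. Suppose that $G$ is torsion-free and $P=P^{D_r}(G)$, or that $G$ has a nice presentation $\pi$ and $P=\PP_\pi$. Then
\[c(G,\phi)=c_f(G,\phi)=\thk_\phi(P)+1.\]
\end{mainthm}

The torsion-free case is~\cite[Theorem~6.4]{HK20}, which extends results of~\cite{FT20,FLT19}. Groups with torsion are not covered there.

Several of our tools have precedents. Proposition~\ref{ring}(2) is due to Linnell~\cite{Lin92}, and Dicks--Linnell~\cite{DL07} combined his work with the passage to the torsion-free quotient to compute $L^2$-Betti numbers of one-relator groups. Lemma~\ref{convex} is the usual vertex argument for Newton polytopes of products, as in~\cite[Section~3.1]{FT20}. Relating Newton polytopes to Hilbert functions is an idea from commutative algebra, see~\cite{Kou76}.

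\section{Coefficient rings for one-relator groups}

Throughout, $G=\langle x,y\mid r\rangle$ with $r$ non-empty and cyclically reduced. Modules are left modules, and $I_G$ is the augmentation ideal of $\ZZ G$. For $s\in\{x,y\}$, the Fox derivative $r_s\in\ZZ G$ is a sum with one \emph{term} for each occurrence of $s^{\pm1}$ in $r$: a prefix $us$ contributes $u$, and a prefix $us^{-1}$ contributes $-us^{-1}$. Since the Cayley complex is simply connected, there is an exact sequence
\begin{equation}\label{fox}
\ZZ G\xrightarrow{(r_x,\ r_y)}\ZZ G^2\longrightarrow I_G\longrightarrow0,
\end{equation}
where the basis of $\ZZ G^2$ maps to $x-1$ and $y-1$. The same holds for any group presentation, with one row of Fox derivatives for each relator.

\subsection{The torsion-free quotient}
Let $w$ be a non-empty cyclically reduced word that is not a proper power. We use two facts about the group $\langle x,y\mid w\rangle$.
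\begin{itemize}
\item It is locally indicable by Brodski\u{\i}'s theorem, see~\cite[Corollary~3.2]{How00}, and hence left-orderable~\cite{BH72}.
\item No proper non-empty subword of $w$ is trivial in it. This is Weinbaum's theorem, see~\cite[Proposition~II.5.29]{LS77}.
\end{itemize}

Let $\Gh$ be the quotient of $G$ by the subgroup generated by all elements of finite order, and write $\hat g$ for the image of $g\in G$.

\begin{lemm}\label{terms}
The group $\Gh$ is left-orderable. For $s\in\{x,y\}$, the sum of any non-empty collection of terms of $r_s$ is non-zero in $\ZZ\Gh$.
\end{lemm}
\begin{proof}
Write $r=w^m$ with $m\geq1$ and $w$ not a proper power. The group $\langle x,y\mid w\rangle$ is left-orderable, so torsion-free, and it arises from $G$ by killing an element of finite order. It is therefore $\Gh$.

The terms of $r_s$ list, with signs, the $s$-edges crossed by $r$ in the Cayley graph of $\Gh$. By Weinbaum's theorem, $r$ runs $m$ times around an embedded circle. No edge is crossed in both directions, and so no two terms cancel.
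\end{proof}

\subsection{A ring with a dimension function}

\begin{prop}\label{ring}
For every left-orderable group $\Gamma$ there are a ring $\Lambda\supseteq\ZZ\Gamma$ and a function $\dim$ from $\Lambda$-modules to $[0,\infty]$ such that
\begin{enumerate}
\item $\dim\Lambda=1$, and $\dim$ is additive on short exact sequences;
\item if $\lambda a=0$ with $\lambda\in\Lambda$ and $0\neq a\in\ZZ\Gamma$, then $\lambda=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Lambda$ be the group von Neumann algebra, that is, the ring of bounded operators on $\ell^2\Gamma$ that commute with right translations. It contains $\ZZ\Gamma$, acting by left multiplication. The von Neumann dimension satisfies (1) for every group~\cite[Theorem~6.7]{Luc02}.

We include a proof of Linnell's result (2). Moving a group element from $a$ to $\lambda$, we may assume that $1$ is the least element of the support of $a$. Let $W\subseteq\ell^2\Gamma$ be the closed span of $\{ag\mid g>1\}$. Its vectors are supported on $\{g\mid g>1\}$, so $a\notin W$. Let $u\neq0$ be the component of $a$ orthogonal to $W$. For $g>1$ we have $ug\in ag+Wg\subseteq W$, and hence $ug\perp u$. After rescaling $u$, the translates $ug$ with $g\in\Gamma$ are therefore orthonormal. Since
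\[\sum_{g\in\Gamma}|\langle ug,1\rangle|^2=\|u\|^2=1,\]
the unit vector $1$ lies in their closed span. The operator $\lambda$ kills every $ag$, hence every $ug$, hence $1$. As it commutes with right translations, it is zero.
\end{proof}

From now on $\Lambda$ denotes this ring for $\Gamma=\Gh$. It depends only on $G$.

\begin{rema}
Only properties (1) and (2) will be used. A reader who prefers to grant the Lewin--Lewin theorem may take $\Lambda$ to be any fixed skew field containing $\ZZ\Gh$.
\end{rema}

\section{The Hilbert function of a nice presentation}

Let $H$ be the free part of the abelianisation of $G$, written additively, and let $[g]\in H$ be the image of $g$. For non-zero $f\in\ZZ G$, let $P(f)\subset H_1(G;\RR)$ be the convex hull of the points $[g]$ with $g$ in the support of $f$. For a ring $R$, we write $R[H]$ for the ordinary group ring, with central basis elements $z^h$.

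In this section the presentation $\pi=\langle x,y\mid r\rangle$ is nice, so that $[x],[y]$ is a basis of $H$.

\subsection{The polytope and the module}
Let $X$ and $Y$ be the segments from $0$ to $[x]$ and to $[y]$, and let $Q=X+Y$. The $H$-translates of $X$ and $Y$ are the \emph{edges} of a square grid. The word $r$ traces a closed edge path starting at $0$, whose convex hull we call $C$. By definition~\cite[Section~2.3]{FT20}, $\PP_\pi$ is the unique polytope with
\[\PP_\pi+Q=C.\]
The path turns at every vertex of $C$, so $C$ is also the convex hull of its $x$-edges, which is $P(r_x)+X$ by Lemma~\ref{terms}. This gives the equivalent description
\begin{equation}\label{foxpolytope}
\PP_\pi=P(r_x)-P(y-1)
\end{equation}
of~\cite[Proposition~3.5]{FT20}.

Let $\rho\colon\ZZ G\to\Lambda[H]$ be the ring homomorphism with $\rho(g)=\hat gz^{[g]}$, and put
\[A=\Lambda[H]\otimes_{\ZZ G}I_G,\qquad \partial\colon A\to\Lambda[H],\quad f\otimes\xi\mapsto f\rho(\xi).\]
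The $\Lambda$-module $A$ and the map $\partial$ do not involve the presentation.

Identify $\Lambda[H]^2$ with the free $\Lambda$-module on the edges, letting the edge from $h$ to $h+[s]$ represent $z^h\otimes(s-1)\in A$. By~\eqref{fox}, $A$ is the quotient of this module by the $\Lambda$-span of the elements
\[R_h=z^h\big(\rho(r_x),\rho(r_y)\big),\qquad h\in H.\]
The element $R_h$ is supported on the path of $r$ translated by $h$. By Lemma~\ref{terms}, its coefficient at each edge of that path is a non-zero element of $\ZZ\Gh$.

\begin{lemm}\label{convex}
Let $\Omega\subseteq H_1(G;\RR)$ be convex. If a finite sum $\sum\lambda_hR_h$ with $\lambda_h\in\Lambda$ is supported on edges contained in $\Omega$, then $h+C\subseteq\Omega$ whenever $\lambda_h\neq0$. In particular, taking $\Omega=\emptyset$, the $R_h$ are linearly independent.
\end{lemm}
\begin{proof}
Suppose that $S=\{h\mid\lambda_h\neq0\}$ is non-empty. It suffices to show that every vertex $p$ of $\conv(S)+C$ lies in $\Omega$. There is exactly one way to write $p=h+v$ with $h\in S$ and $v\in C$, and $v$ is a vertex of $C$. Choose an edge $e$ of the path of $r$ that contains $v$. The edge $h+e$ contains $p$, so it lies in no $h'+C$ with $h'\in S\smallsetminus\{h\}$. Its coefficient in the sum is thus $\lambda_ha$ with $0\neq a\in\ZZ\Gh$. This is non-zero by Proposition~\ref{ring}, and so $p\in\Omega$.
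\end{proof}

\subsection{Counting cells in a triangle}
Fix a basis $\alpha,\beta$ of $H^1(G;\ZZ)$ and put $\gamma=-\alpha-\beta$. For $n\geq1$ and a polytope $W$, let
\[\Delta_n=\{p\in H_1(G;\RR)\mid\alpha(p),\beta(p),\gamma(p)\leq n\},\]
\[\sigma(W)=\sigma_{\alpha,\beta}(W)=\max_W\alpha+\max_W\beta+\max_W\gamma.\]
Note that $\sigma$ is additive under Minkowski sums. Let $A^\pi_n\subseteq A$ be the $\Lambda$-submodule generated by the edges contained in the triangle $\Delta_n$.

\begin{theo}\label{hilbert}
We have $\dim(A^\pi_n\cap\ker\partial)=3n\,\sigma(\PP_\pi)+O(1)$ as $n\to\infty$.
\end{theo}
\begin{proof}
For a polytope $W$ with vertices in $H$, let $\nu(W)$ be the number of $h\in H$ with $h+W\subseteq\Delta_n$. Sending $h$ to the three numbers $n-\max_{h+W}\psi$, for $\psi=\alpha,\beta,\gamma$, identifies these $h$ with the triples of non-negative integers of sum $3n-\sigma(W)$. So for fixed $W$ and large $n$,
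\begin{equation}\label{count}
\nu(W)=\binom{3n-\sigma(W)+2}{2}=\nu(0)-3n\,\sigma(W)+O(1).
\end{equation}

The lattice points and edges contained in $\Delta_n$ form a plane graph. By convexity, its bounded faces are exactly the grid squares contained in $\Delta_n$. By Euler's formula it has $\nu(0)-\nu(X)-\nu(Y)+\nu(Q)$ components, and this number is $O(1)$ by~\eqref{count}.

The map $\partial$ sends the edge from $h$ to $h+[s]$ to $\hat sz^{h+[s]}-z^h$, and $\hat s$ is a unit. Thus $\partial A_n^\pi$ lies in the free module on the lattice points of $\Delta_n$, and the quotient is generated by one point from each component. Hence
\[\dim\partial A^\pi_n=\nu(0)+O(1).\]
By Lemma~\ref{convex}, the module $A^\pi_n$ has a presentation with $\nu(X)+\nu(Y)$ generators and $\nu(C)$ linearly independent relations. Therefore
\begin{align*}
\dim(A^\pi_n\cap\ker\partial)&=\nu(X)+\nu(Y)-\nu(C)-\nu(0)+O(1)\\
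&=3n\big(\sigma(C)-\sigma(X)-\sigma(Y)\big)+O(1)\\
&=3n\,\sigma(\PP_\pi)+O(1).\qedhere
\end{align*}
\end{proof}

\subsection{Recovering a polygon from triangles}

\begin{lemm}\label{triangles}
If two polytopes $P,P'\subset H_1(G;\RR)$ satisfy $\sigma_{\alpha,\beta}(P)=\sigma_{\alpha,\beta}(P')$ for every basis $\alpha,\beta$ of $H^1(G;\ZZ)$, then they are translates of one another.
\end{lemm}
\begin{proof}
The function $\delta(\psi)=\max_P\psi-\max_{P'}\psi$ on $H^1(G;\RR)$ is continuous and positively homogeneous, and $\delta(\alpha)+\delta(\beta)+\delta(-\alpha-\beta)=0$ for every basis. Apply this to the basis $\alpha,\beta+n\alpha$, divide by $n$ and let $n\to\infty$. We get $\delta(-\alpha)=-\delta(\alpha)$ for all primitive $\alpha$, and hence $\delta(\alpha\pm\beta)=\delta(\alpha)\pm\delta(\beta)$ for every basis.

Translate $P$ so that $\delta$ vanishes on one basis. By the Euclidean algorithm, $\delta$ then vanishes on all primitive classes. By homogeneity and continuity it vanishes everywhere, and so $P=P'$.
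\end{proof}

\section{Application to the Friedl--Tillmann conjecture}

The marking of $\MM_\pi$ is characterised by~\cite[Theorem~1.1]{FT20}: a non-zero character lies in $\Sigma^1(G)$ if and only if it attains its maximum on $\PP_\pi$ at a single vertex and that vertex is marked. Up to a sign convention, this is how the marking is defined in~\cite{HK20}. The definition of $P^{D_r}(G)$ is recalled after the proof below.

\begin{theo}\label{invariance}
Let $\pi$ be a nice presentation of a group $G$. Up to translation, $\MM_\pi\subset H_1(G;\RR)$ depends only on $G$. If $G$ is torsion-free, then $\PP_\pi$ equals the agrarian polytope $P^{D_r}(G)$ for every embedding of $\ZZ G$ into a skew field $D$.
\end{theo}
\begin{proof}
Let $\pi'=\langle x',y'\mid r'\rangle$ be another nice presentation of $G$, and fix a basis $\alpha,\beta$ of $H^1(G;\ZZ)$. Write $x-1$ and $y-1$ as $\ZZ G$-linear combinations of $x'-1$ and $y'-1$. This expresses every edge of $\pi$, as an element of $A$, as a $\Lambda$-linear combination of edges of $\pi'$ at uniformly bounded distance from it. So there is an $l$ such that $A^\pi_n\subseteq A^{\pi'}_{n+l}$ for all $n$.

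Intersecting with $\ker\partial$ and applying Theorem~\ref{hilbert} gives $\sigma_{\alpha,\beta}(\PP_\pi)\leq\sigma_{\alpha,\beta}(\PP_{\pi'})$, and equality follows by symmetry. By Lemma~\ref{triangles} the two polytopes are translates. Their markings agree because both are determined by $\Sigma^1(G)$.

The last clause follows from~\eqref{foxpolytope} and Proposition~\ref{agrarian} below.
\end{proof}

Suppose now that $G$ is torsion-free and that $\ZZ G$ is a subring of a skew field $D$. Let $D_r$ be the Ore field of fractions of $D[H]$, and embed $\ZZ G$ in it by $g\mapsto gz^{[g]}$. (We use the untwisted group ring, as in~\cite{KS21}. The twisted group ring of~\cite{HK20}, built from a section $h\mapsto\tilde h$ of $G\to H$, is isomorphic to it via $d\ast h\mapsto d\tilde hz^h$. This map respects supports and the embeddings of $\ZZ G$.)

Newton polytopes define a homomorphism $P$ from $D_r^\times$ to the group of formal differences of integral polytopes modulo translation. It agrees with our earlier $P$ on $\ZZ G$, since $\ZZ G\to D$ is injective. The \emph{agrarian polytope} $P^{D_r}(G)$ is the image under $P$ of the Reidemeister torsion over $D_r$ of a finite $K(G,1)$. The torsion is formed with Dieudonn\'e determinants, and the differentials leaving even degrees count positively.

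\begin{prop}\label{agrarian}
Suppose that $x^{\pm1}$ occurs in $r$ and that $[y]\neq0$. Then every finite $K(G,1)$ yields $P^{D_r}(G)=P(r_x)-P(y-1)$.
\end{prop}
\begin{proof}
The presentation complex is a $K(G,1)$ by~\cite[Proposition~III.11.1]{LS77}. Its chain complex $D_r\to D_r^2\to D_r$ has differentials $(r_x,r_y)$ and $(x-1,y-1)^{T}$. As $r_x$ and $y-1$ are non-zero, the complex is acyclic with torsion $r_x(y-1)^{-1}$, which gives the formula.

For any other finite $K(G,1)$, the torsion changes by the determinant of an invertible matrix $U$ over $\ZZ G$, representing the Whitehead torsion of a homotopy equivalence~\cite[Section~9]{Tur01}. It remains to see that $P(\det U)=0$. This follows from a general theorem of Kielak~\cite{Kie20}, but here a standard row reduction suffices.

Write $H=H_0\oplus\ZZ v$ and let $E$ be the Ore field of $D[H_0]$. Over the Euclidean ring $E[z^{\pm v}]$, row operations make $U$ triangular with units on the diagonal. So $\det U$ is represented by $fz^{kv}$ with $f\in E^\times$ and $k\in\ZZ$. If $H_0=0$ we are done. Otherwise $P(\det U)$ is an integer multiple of the unit segment in $H_0$. Exchanging the two summands of $H$ shows that it is also a multiple of the unit segment in $\ZZ v$, and so it is zero.
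\end{proof}

\section{Thickness and minimal splittings}

Let $\phi\colon G\to\ZZ$ be an epimorphism. A \emph{splitting of $(G,\phi)$ over $B$} is a decomposition as an HNN extension
\begin{equation}\label{hnn}
G=\langle K,\tau\mid\tau b\tau^{-1}=\mu(b)\text{ for all }b\in B\rangle
\end{equation}
with $B\leq K$ both finitely generated, $\phi(K)=0$ and $\phi(\tau)=1$. The number $c(G,\phi)$ is the least rank of such a $B$, and $c_f(G,\phi)\geq c(G,\phi)$ is the least rank of such a $B$ that is free.

The upper bound below comes from the Magnus--Moldavanski\u{\i} splitting, as in~\cite[Section~7]{FT20}. The lower bound is a one-dimensional version of our count. It is close in spirit to the $L^2$-independence of Magnus subgroups~\cite{KL24} and to the estimates for $b_1^{(2)}(\ker\phi)$ in~\cite{JKS26}.

\begin{theo}\label{thickness}
Let $G$ be a two-generator one-relator group that is not free of rank two, and let $\phi\colon G\to\ZZ$ be an epimorphism. Suppose that $G$ is torsion-free and $P=P^{D_r}(G)$, or that $G$ has a nice presentation $\pi$ and $P=\PP_\pi$. Then
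\[c(G,\phi)=c_f(G,\phi)=\thk_\phi(P)+1.\]
\end{theo}
\begin{proof}
After a change of free basis, $G=\langle a,t\mid r\rangle$ with $\phi(a)=0$, $\phi(t)=1$ and $r$ non-empty and cyclically reduced. Put $a_i=t^iat^{-i}$. After a cyclic permutation, $r$ can be rewritten as a cyclically reduced word in $a_0,\dots,a_d$ involving both $a_0$ and $a_d$, for some $d\geq0$. Write $r_a=f_0+\dots+f_d$, where $f_i$ is the sum of the terms on which $\phi$ equals $i$. By Lemma~\ref{terms}, $f_0$ and $f_d$ are non-zero in $\ZZ\Gh$.

By Proposition~\ref{agrarian} in the first case, and by Theorem~\ref{invariance} and~\eqref{foxpolytope} in the second, we have $P=P(r_a)-P(t-1)$ up to translation. Hence $\thk_\phi(P)=d-1$.

By the Freiheitssatz~\cite[Section~IV.5]{LS77}, each of the lists $a_0,\dots,a_{d-1}$ and $a_1,\dots,a_d$ freely generates a subgroup of $L=\langle a_0,\dots,a_d\mid r\rangle$. The group $G$ is the HNN extension of $L$ that identifies these subgroups, so $c_f(G,\phi)\leq d$. It remains to show that $\rk B\geq d$ in every splitting~\eqref{hnn}.

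\smallskip
Let $N=\ker\phi$ and $V=\Lambda\otimes_{\ZZ N}I_N$. For a subgroup $S\leq N$, let $V(S)$ be the $\Lambda$-span of the elements $1\otimes(s-1)$ with $s\in S$. It is enough to let $s$ run over generators of $S$, so $\dim V(S)\leq\rk S$. For $g\in G$, the $\Lambda$-linear automorphism $\lambda\otimes\xi\mapsto\lambda\hat g^{-1}\otimes g\xi g^{-1}$ of $V$ carries $V(S)$ onto $V(gSg^{-1})$.

The group $N$ has generators $a_i$ and relators $t^jrt^{-j}$, with $i,j\in\ZZ$. So $V$ has generators $v_i=1\otimes(a_i-1)$ and defining relations
\[\sum_{i=0}^d t^jf_it^{-i-j}\,v_{i+j}=0,\qquad j\in\ZZ,\]
with coefficients read in $\ZZ\Gh$. The first and last coefficients are non-zero. By Proposition~\ref{ring}, a non-trivial combination of relations with least index $j$ and greatest index $j'$ involves both $v_j$ and $v_{j'+d}$. Hence, for a finite interval $J\subset\ZZ$ with $|J|>d$, the span $V_J$ of $\{v_i\mid i\in J\}$ has a presentation with $|J|$ generators and $|J|-d$ linearly independent relations. Thus $\dim V_J=d$, and in particular $\dim V(L)=d$.

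A splitting~\eqref{hnn} gives an amalgam $N=N_-*_BN_+$, where $N_-$ and $N_+$ are generated by the groups $\tau^iK\tau^{-i}$ with $i<0$ and $i\geq0$, respectively. We claim that
\[V(N_-)\cap V(N_+)\subseteq V(B).\]
Indeed, the derivation $N_+\to V/V(B)$ given by $g\mapsto1\otimes(g-1)$ vanishes on $B$. By the universal property of the amalgam, it extends to a derivation of $N$ that vanishes on $N_-$. The induced $\Lambda$-linear map $V\to V/V(B)$ is the quotient map on $V(N_+)$ and is zero on $V(N_-)$, which proves the claim.

Since $L$ is finitely generated, $\tau^{\pm k}L\tau^{\mp k}\leq N_\pm$ for large $k$. The two modules $U_\pm=V(\tau^{\pm k}L\tau^{\mp k})$ have dimension $d$. Being finitely generated, they lie in a common $V_J$, which also has dimension $d$. Therefore
\[\rk B\geq\dim V(B)\geq\dim(U_-\cap U_+)\geq d+d-d=d.\qedhere\]
\end{proof}

\begin{exam}
For $m\geq1$, let $\pi=\langle x,y\mid(x^2yx^{-1}yx^{-1}y^{-2})^m\rangle$. The polygon $C$ has vertices $(0,0)$, $(2,0)$, $(2,1)$, $(1,2)$ and $(0,2)$, so $\PP_\pi$ is the triangle $T$ with vertices $(0,0)$, $(1,0)$ and $(0,1)$. For an epimorphism with $\phi(x)=p$ and $\phi(y)=q$ we obtain
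\[c(G,\phi)=1+\max\{|p|,|q|,|p-q|\}.\]
These numbers cannot distinguish $T$ from its reflection $T'$ in the origin, but Theorem~\ref{hilbert} can: if $\alpha,\beta$ are the coordinate functions, then $\sigma(T)=2$ and $\sigma(T')=1$.
\end{exam}

\end{document}
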